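# The Half-Bit Gap of the Multi-way Relay Channel by Rounding

Claude

*Autonomous unpublished manuscript*

### Abstract

The symmetric Gaussian *multi-way relay channel* (mRC) with $L$ clusters of $K$ users is considered. Gündüz, Yener, Goldsmith and Poor showed that compress-and-forward (CF) relaying comes within $\frac{K}{2(K-1)}$ bits of the exchange capacity of this network, for all power constraints. An elementary proof of this theorem is given, in which no rate-distortion argument is needed. The users transmit on a common grid, and the relay rounds each received sample to that grid. Rounding turns the uplink into an integer adder channel whose noise has less than half a bit of entropy, and it is shown that at most this entropy is lost on either hop. The resulting gap, $0.49\frac{K}{K-1}$ bits, is slightly smaller than the original one.

## I. INTRODUCTION

In the multi-way relay channel of Gündüz et al. [1], [2], groups of users share their messages through one relay and have no other link. The main result of [1], its Theorem 2, concerns the symmetric Gaussian network. It states that the CF protocol [3] operates within $\frac{K}{2(K-1)}$ bits of the exchange capacity, whatever the powers and the number of clusters.

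The work behind that theorem lies in the relay's vector quantizer. A random quantization codebook must cover the relay's observation, and the selected word must be jointly typical with inputs that the relay has not seen. The errors in the quantization index and in the messages must then be analyzed together, and the resulting finite-alphabet theorem [1, Theorem 1] must be carried over to Gaussian variables. The other derivations of CF rates known to us also rest on a quantization codebook. These include Wyner–Ziv coding [2], [4], noisy network coding [5] and one-shot methods [6], [7].

Here we show that these steps can be dropped. If all inputs lie on the grid to which the relay rounds, then the rounded observation is exactly the sum of the inputs plus an independent integer noise $N$. A user lists the possible rounded sequences by adding typical noise to sums of codewords. It picks the right one using the downlink, and then decodes an ordinary multiple access channel (MAC). The list costs $H(N)$ bits on the downlink. With a suitable input distribution, the uplink loses no more than about the same amount. A grid spacing of $3.5$ noise standard deviations keeps both losses below $0.49$ bits. The price is one explicit entropy calculation, for the two-sided geometric distribution.

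The two-step decoder is that of Ong and Johnson [8], who treat noiseless uplinks; we enlarge their list by the typical noise sequences. It builds on Tuncel's broadcast coding [9] and is related to hash-and-forward relaying [10]. Scalar quantization at the noise level appears in [11], [12], with larger gaps, and was replaced by vector quantization in [13] to improve the constant. Scalar quantizers for two-way relaying are optimized numerically in [14]. Constant-gap bounds for equally spaced inputs go back to Ozarow and Wyner [15]; see also [16]. Constant gaps for one cluster are obtained in [17] by a different protocol, which relies on good high-dimensional lattices. Splitting a two-sided geometric variable into independent shares is standard in distributed privacy [18], and our entropy bound has a continuous counterpart in [19]. What is added here is a choice of inputs for which rounding alone meets the half-bit bound, for every $K$ and at every power.

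We write $\mathcal I_K=\{1,\dots,K\}$, $C(x)=\frac12\log(1+x)$, $[x]^+=\max\{0,x\}$ and $R(\mathcal S)=\sum_{i\in\mathcal S}R_i$. The tuple $(X_i)_{i\in\mathcal S}$ is denoted by $X(\mathcal S)$, and sequences of length $n$ are set in boldface. Entropies are in bits.

Section II recalls the model. Section III gives the outer bound and the coding scheme. Section IV chooses the inputs and proves the theorem, and Section V concludes. Appendix A, which the proof does not use, shows that the same decoder also recovers the general CF region of [1].

## II. SYSTEM MODEL

There are $L\ge1$ clusters of $K\ge2$ users. User $T_{ji}$ holds a uniform message $W_{ji}$, independent of the other messages, and requires all the messages of cluster $j$. The relay and the users receive

$$Y_r=\sum_{j=1}^L\sum_{i=1}^K X_{ji}+Z_r,\qquad Y_{ji}=X_r+Z_{ji}, \tag{1}$$

where all noise samples are independent $\mathcal N(0,1)$ variables. The average power is limited to $P$ at each user and to $P_r$ at the relay. The relay is full-duplex and strictly causal. As in [1], the encoders are *restricted*: a user's input is a function of its message alone.

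Suppose that every message can be delivered at rate $R$, with vanishing probability that any user errs. Then $LKR$ is an achievable *total exchange rate*. The supremum of these rates is the *exchange capacity* $C_{sym}^{L,K}$. We put

$$a\triangleq L(K-1)P,\qquad R_{UB}^{L,K}\triangleq\frac{K}{K-1}\min\{C(a),C(P_r)\}. \tag{2}$$

## III. OUTER BOUND AND ACHIEVABLE RATES

### A. Outer Bound

The following bound is from [1]. Symmetry allows a direct proof.

*Proposition 1:* $C_{sym}^{L,K}\le R_{UB}^{L,K}$.

*Proof:* Let $W'=(W_{11},\dots,W_{L1})$, and let $W$ collect the other $L(K-1)$ messages. With restricted encoders, $\mathbf X_r$ does not depend on the downlink noises, so $(W,W',\mathbf Y_{j1})$ has the same distribution for every $j$. Running the decoders of $T_{11},\dots,T_{L1}$ on the single sequence $\mathbf Y_{11}$ therefore recovers $W$ from $(W',\mathbf Y_{11})$. By Fano's inequality,

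$$nL(K-1)R\le I(W;\mathbf Y_{11}\mid W')+o(n).$$

Let $\mathbf S$ be the sum of the codewords carrying $W$. These are independent, so the time-averaged variance of $\mathbf S$ is at most $a$. By data processing, the mutual information above is at most $I(\mathbf S;\mathbf S+\mathbf Z_r)\le nC(a)$, and also at most $I(\mathbf X_r;\mathbf Y_{11})\le nC(P_r)$. ∎

### B. Random Coding

Both hops use the classical random coding bound for the MAC [20], whose short proof we include.

*Lemma 1:* Let $X_1,\dots,X_m$ be independent inputs of a memoryless channel with output $Y$ and finite mutual information. Give sender $i$ at most $2^{nR_i}$ codewords, drawn i.i.d. from the distribution of $X_i$. If $R(\mathcal S)<I(X(\mathcal S);Y\mid X(\mathcal S^c))$ for every nonempty $\mathcal S\subseteq\mathcal I_m$, then the messages can be decoded with error probability tending to zero, on average over the codebooks.

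*Proof:* Fix a small $\delta>0$. Accept a message tuple if its codewords satisfy

$$\frac{p(\mathbf y\mid\mathbf x_1,\dots,\mathbf x_m)}{p(\mathbf y\mid\mathbf x(\mathcal S^c))}>2^{n(R(\mathcal S)+\delta)}\quad\text{for all nonempty }\mathcal S.$$

By the law of large numbers, the true tuple is accepted with probability tending to one. At most $2^{nR(\mathcal S)}$ tuples are wrong exactly on $\mathcal S$, and for each of them the ratio indexed by $\mathcal S$ has mean at most one. By Markov's inequality, the probability of accepting any of them is at most $2^{-n\delta}$. ∎

### C. Compress-and-forward Relaying by Rounding

Consider one cluster with user power $P'$, and drop the cluster index. Let $\Delta=7/2$. User $i$ transmits $X_i=\Delta U_i$ with $U_i$ an integer, and the relay rounds $Y_r/\Delta$ to the nearest integer $\hat Y_r$. Then

$$\hat Y_r=U_1+\dots+U_K+N, \tag{3}$$

where $N$, the integer nearest to $Z_r/\Delta$, is independent of the inputs. For i.i.d. integer variables $U_i$ of finite variance, write

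$$S_s=U_1+\dots+U_s,\qquad I_s=I(S_s;S_s+N)=H(S_s+N)-H(N).$$

*Proposition 2:* Suppose that $\Delta^2\,\mathbb E[U_1^2]<P'$. Then CF with the quantizer (3) achieves every common rate $R$ satisfying

$$sR<I_s\quad(1\le s\le K-1),\qquad (K-1)R+H(N)<C(P_r). \tag{4}$$

*Proof:* Choose $\epsilon>0$ and $P_r'<P_r$ with $(K-1)R+H(N)+\epsilon<C(P_r')$.

*Encoding:* User $i$ draws codewords $\mathbf U_i(w_i)$ i.i.d. from the distribution of $U_1$, and transmits $\Delta\mathbf U_i(W_i)$. The relay assigns an independent i.i.d. $\mathcal N(0,P_r')$ codeword to each sequence in $\mathbb Z^n$. In the following block it transmits the codeword assigned to $\hat{\mathbf Y}_r$.

*Recovering $\hat{\mathbf Y}_r$:* Let $\mathcal A$ be the set of sequences $\mathbf z$ with $\Pr\{\mathbf N=\mathbf z\}\ge2^{-n(H(N)+\epsilon)}$. Then $|\mathcal A|\le2^{n(H(N)+\epsilon)}$ and $\Pr\{\mathbf N\in\mathcal A\}\to1$. User $t$ forms the list

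$$\mathcal L_t=\Big\{\sum_{i=1}^K\mathbf U_i(w_i)+\mathbf z\ :\ w_t=W_t,\ \mathbf z\in\mathcal A\Big\}.$$

It has at most $2^{n((K-1)R+H(N)+\epsilon)}$ entries, and it contains $\hat{\mathbf Y}_r$ whenever $\mathbf N\in\mathcal A$. Conditioned on the uplink, the relay codewords of these entries form an i.i.d. Gaussian codebook of rate below $C(P_r')$. By Lemma 1 with $m=1$, user $t$ identifies $\hat{\mathbf Y}_r$ with probability tending to one.

*Recovering the messages:* After subtracting $\mathbf U_t(W_t)$, the user has the output of an adder MAC with $K-1$ inputs and noise $N$. The conditions of Lemma 1 for this channel are $sR<I_s$.

Finally, any codeword that exceeds its power limit is replaced by zero at the transmitter. By the law of large numbers, this happens to a transmitted word with vanishing probability. A union bound over the users shows that good codebooks exist. Sending $B$ message blocks in $B+1$ channel blocks scales the rate by $B/(B+1)$, and we let $B$ grow after $n$. ∎

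## IV. EXCHANGE RATE FOR A SYMMETRIC NETWORK

It remains to evaluate (4). The noise $N$ almost always lies in $\{-1,0,1\}$, so we write $N=D+F$ with $D=\operatorname{sgn}N$. The variable $D$ takes each of the values $\pm1$ with probability $p/2$, where

$$p=\Pr\{|Z_r|>1.75\}=0.0801\ldots$$

Hence $H(D)=h(p)+p<0.487$, where $h$ is the binary entropy function. For $m\ge1$ we have $\Pr\{|F|\ge m\}\le e^{-\Delta^2(m+1/2)^2/2}\le e^{-13m}$, which gives $H(F)<0.001$. Thus

$$H(N)\le\eta\triangleq H(D)+H(F)<0.49. \tag{5}$$

We choose the inputs so that $S_{K-1}+D$ has a distribution whose entropy is known in closed form.

*Proposition 3:* For every integer $k\ge1$ and every real $a\ge\frac12$, there are i.i.d. integer variables $U_i$ with mean zero and variance $a/(12.5\,k)$ such that

$$I_s\ge\frac sk\,\big(C(a)-\eta\big),\qquad 1\le s\le k. \tag{6}$$

*Proof:* Let $V$ be two-sided geometric, $\Pr\{V=x\}=\frac{1-\rho}{1+\rho}\rho^{|x|}$ for $x\in\mathbb Z$. Choose $\rho\in(0,1)$ so that its variance is

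$$v=\frac{2\rho}{(1-\rho)^2}=\frac a{12.5}+p .$$

*The inputs:* Define $r\in(0,1)$ by $2r/(1+r)^2=p$. Since $p<0.081$ and $v>0.12$, we have $r<\frac1{20}<\rho$. The numbers $\lambda_m=(\rho^m+(-r)^m)/m$, $m\ge1$, are therefore positive, and they are summable. Let each $U_i$ be distributed as $\sum_{m\ge1}m(A_m-A_m')$, where all the $A_m,A_m'$ are independent Poisson variables with means $\lambda_m/k$. For $|z|=1$,

$$\mathbb E[z^{S_k}]=\exp\sum_{m\ge1}\lambda_m(z^m+z^{-m}-2)=\left|\frac{1-\rho}{1-\rho z}\right|^2\left|\frac{1+r}{1+rz}\right|^2=\frac{\mathbb E[z^V]}{\mathbb E[z^D]}.$$

So $S_k+D$ is distributed as $V$. The $U_i$ are symmetric, and their variance is $(v-p)/k$, as required.

*The entropy of $V$:* Put $\rho=e^{-2u}$ and $c=\cosh u$. Then

$$H(V)\ln2=\ln\frac{1+\rho}{1-\rho}+\frac{2\rho}{1-\rho^2}\ln\frac1\rho=\frac12\ln(2v)+\ln c+\frac{u}{c\sinh u}.$$

Applying $x\ge2\tanh(x/2)$ at $x=\ln c$ and at $x=u$ gives

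$$\ln c+\frac u{c\sinh u}\ \ge\ \frac{2(c-1)}{c+1}+\frac2{c(c+1)}\ >\ 0.92\ >\ \ln2.5 .$$

The middle inequality says that $1.08c^2-2.92c+2>0$, and this quadratic has negative discriminant. Since $12.5\,p>1$, we obtain

$$H(V)\ge\tfrac12\log(12.5\,v)\ge C(a).$$

*The mutual informations:* Revealing $F$ turns $S_k+N$ into $S_k+D$ and adds at most $H(F)$ bits of information. Hence

$$I_k\ge I(S_k;S_k+D)-H(F)=H(V)-\eta\ge C(a)-\eta .$$

The increment $I_s-I_{s-1}=I(U_1;S_s+N)$ is nonincreasing in $s$, by data processing. As $I_0=0$, it follows that $I_s\ge\frac skI_k$. ∎

We can now prove the theorem of Gündüz et al.

*Theorem 1:* In the symmetric Gaussian mRC, for all $L\ge1$, $K\ge2$, $P$ and $P_r$, CF relaying achieves the total exchange rate

$$\Big[R_{UB}^{L,K}-0.49\,\frac K{K-1}\Big]^+ .$$

In particular, CF comes within $\frac{K}{2(K-1)}$ bits of the exchange capacity.

*Proof:* We may assume that $\min\{C(a),C(P_r)\}>0.49$, since otherwise the stated rate is zero. Then $a>\frac12$. Give each cluster a fraction $1/L$ of the time, during which its users may use power $P'=LP$. Take the inputs of Proposition 3 with $k=K-1$. They satisfy

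$$\Delta^2\,\mathbb E[U_1^2]=\frac{12.25}{12.5}\,LP<P'.$$

By (5) and (6), the conditions (4) hold for the rate $R$ defined by

$$(K-1)R=\min\{C(a),C(P_r)\}-0.49 .$$

Each of the $LK$ users thus attains the overall rate $R/L$, and the total exchange rate is $KR$. The last assertion follows from Proposition 1. ∎

*Remark 1:* The scheme is CF in the sense of [1]: the relay quantizes, decodes nothing, and broadcasts the quantized sequence without binning. The conditions (4) are those of [1, Theorem 1] for the test channel (3), for which $I(Y_r;\hat Y_r\mid X(\mathcal I_K))=H(N)$.

*Remark 2:* With Gaussian inputs and a Gaussian test channel, [1] obtains the total rate

$$R_{CF}^{L,K}=\frac K{K-1}\,C\!\left(\frac{aP_r}{1+a+P_r}\right)=\frac{K}{2(K-1)}\log\frac{(1+a)(1+P_r)}{1+a+P_r}. \tag{7}$$

The last fraction is at least $\frac12(1+\min\{a,P_r\})$, so (7) is within $\frac K{2(K-1)}$ bits of $R_{UB}^{L,K}$. This gap is approached when $a=P_r\to\infty$. Theorem 1 therefore has a smaller worst-case gap, although (7) is the better rate at other powers, for example when $P_r$ is much larger than $a$.

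## V. CONCLUSION

We have proved the half-bit approximation for the symmetric Gaussian mRC with a relay that only rounds its samples and maps the result to a codeword. Aligning the inputs with the quantizer replaces lossy compression by a count of typical noise sequences. It also explains the gap: on each hop, the loss is bounded essentially by the entropy of the rounded noise.

## APPENDIX A
## GENERAL TEST CHANNELS

For completeness, we show that the decoder of Proposition 2 also yields [1, Theorem 1] and the rate (7). Only the list changes. A quantization codebook is now needed, and we treat it with the randomized encoder and the Jensen argument of Yassaee, Aref and Gohari [6].

*Theorem 2:* Consider one cluster with a discrete memoryless uplink $p(y_r|x_1,\dots,x_K)$ and downlink $p(y_1,\dots,y_K|x_r)$. Fix $p(q)p(x_r|q)\prod_ip(x_i|q)$ and a test channel $p(\hat y_r|y_r)$, and write $X^K=X(\mathcal I_K)$. Then CF achieves the rate tuples that satisfy

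$$R(\mathcal S)\le\min\Big\{I(X(\mathcal S);\hat Y_r\mid X(\mathcal S^c),Q),\ \Big[\min_{t\in\mathcal S^c}I(X_r;Y_t\mid Q)-I(Y_r;\hat Y_r\mid X^K,Q)\Big]^+\Big\}$$

for all proper subsets $\mathcal S$ of $\mathcal I_K$. The same holds for Gaussian channels with Gaussian inputs and a Gaussian test channel.

*Proof:* Give each hop its own i.i.d. sequence $\mathbf Q$, known to all terminals. All distributions below are conditioned on it, and we omit it from the notation. Shrink the rates by a factor close to one, so that every constraint with $R(\mathcal S)>0$ is strict. The codewords of zero-rate users are known to everyone. Any user $t$ with something to decode then has, for small $\epsilon>0$,

$$R(\mathcal I_K\setminus t)+I(Y_r;\hat Y_r\mid X^K)+3\epsilon<I(X_r;Y_t). \tag{8}$$

The users draw i.i.d. codebooks. The relay draws $M=\lceil2^{n(I(Y_r;\hat Y_r)+\epsilon)}\rceil$ words $\hat{\mathbf Y}(j)$ i.i.d. from the marginal of $\hat Y_r$, and an independent i.i.d. channel codeword for each. It selects an index $J$ with probabilities proportional to

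$$f_j=p(\hat{\mathbf Y}(j)\mid\mathbf Y_r)/p(\hat{\mathbf Y}(j)),$$

choosing arbitrarily if all $f_j$ vanish, and transmits the corresponding channel codeword.

Let $G$ be an event determined by one quantization word and the uplink variables. Given the uplink variables and $\hat{\mathbf Y}(1)$, each $f_j$ with $j\ge2$ has mean one. Symmetry and Jensen's inequality give

$$\Pr\{G\text{ holds for }\hat{\mathbf Y}(J)\}\ \ge\ \mathbb E\Big[\frac{Mf_1\mathbb 1_G}{\sum_jf_j}\Big]\ \ge\ \mathbb E\Big[\frac{f_1\mathbb 1_G}{1+f_1/M}\Big]=\mathbb E^*\Big[\frac{\mathbb 1_G}{1+f_1/M}\Big]. \tag{9}$$

Here $\mathbb 1_G$ is evaluated at $\hat{\mathbf Y}(1)$, and under $\mathbb E^*$ this word is the output of the memoryless test channel. In that model $f_1/M\to0$ in probability. Hence an event whose probability tends to one for the test channel has the same property for $\hat{\mathbf Y}(J)$.

Let $\mathcal L_t$ consist of the indices $j$ for which

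$$p(\hat{\mathbf Y}(j)\mid\mathbf X^K(w))/p(\hat{\mathbf Y}(j))>2^{n(I(X^K;\hat Y_r)-\epsilon)}$$

for some message tuple $w$ with $w_t=W_t$. By (9) and the law of large numbers, $J\in\mathcal L_t$ with probability tending to one. For fixed $j$ and $w$ the ratio has mean one, so

$$\mathbb E|\mathcal L_t|\le2^{nR(\mathcal I_K\setminus t)}\,M\,2^{-n(I(X^K;\hat Y_r)-\epsilon)}.$$

Since $I(Y_r;\hat Y_r)-I(X^K;\hat Y_r)=I(Y_r;\hat Y_r\mid X^K)$, Markov's inequality shows that $\frac1n\log|\mathcal L_t|$ is at most the left side of (8), with probability tending to one.

The list is independent of the relay's channel codewords, so user $t$ recovers $J$ by Lemma 1. It then applies the MAC decoder of Lemma 1 to $\hat{\mathbf Y}(J)$ and the codewords it knows. This succeeds for the test channel, and hence for the actual relay by (9). Power limits and delay are handled as in Proposition 2. The sequences $\mathbf Q$ and the relay's randomness are fixed together with the codebooks. ∎

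To obtain (7), share time among the clusters as in Theorem 1. Use Gaussian inputs with powers approaching $LP$ and $P_r$, and let the test channel add Gaussian noise of variance $\sigma^2=(1+a)/P_r$. By the concavity of $C$, the constraints reduce to

$$(K-1)R\le\min\Big\{C\Big(\frac a{1+\sigma^2}\Big),\ C(P_r)-C\Big(\frac1{\sigma^2}\Big)\Big\},$$

and both terms equal $C\big(aP_r/(1+a+P_r)\big)$.
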